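\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{The Lemmens-Seidel conjecture and the largest eigenvalue}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Lemmens-Seidel conjecture on equiangular lines with common angle $\arccos(1/5)$. Any $277$ or more such lines can be represented by a graph with maximum valency at most $5$, and the conjecture follows by comparing the size of this graph with its order.
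\end{abstract}

\section{Introduction}

Lines through the origin of $\mathbb{R}^r$ are equiangular if every two of them meet at one and the same angle. Write $N_\alpha(r)$ for the largest number of such lines when this angle is $\arccos\alpha$. More than $2r$ lines can occur only if $\frac1\alpha$ is an odd integer \cite[Theorem~3.4]{LS}, so the first two cases of interest are $\alpha=\frac13$ and $\alpha=\frac15$. In 1973, Lemmens and Seidel \cite{LS} settled the first and predicted the answer in the second.

\begin{conj}\label{conj:LS}
For every $r\geqslant23$, we have $N_{\frac15}(r)=\max\{276,\lfloor\frac{3r-3}{2}\rfloor\}$.
\end{conj}

Neumaier \cite{Neumaier} confirmed this for large $r$, and Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} later treated every fixed angle in large dimensions. The first complete proof of Conjecture~\ref{conj:LS} distinguishes cases by the clique number of the switching class, and is spread over several papers. Clique number $6$ is due to Lemmens and Seidel \cite{LS}. Cao, Koolen, Lin and Yu \cite{CKLY} handled clique number at most $4$ by means of forbidden subgraphs and pillars. Clique number $5$ is due to Yoshino \cite{Yoshino}, who found a gap in the argument of Lin and Yu \cite{LY}.

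The simplest earlier proof that we know of, and the closest to ours, is that of Ge and Liu \cite{GL}. Starting from an inequality of Balla \cite{Balla}, they bound the maximum valency of an associated graph by $14$, through an optimization in two parameters that splits into two ranges. They then bound the multiplicity of the eigenvalue $2$ in four cases. This second part uses an estimate from the theory of nodal domains, a lemma of Balla and Buci\'c \cite{BB}, interlacing and the Perron-Frobenius Theorem.

We also start from Balla's inequality, and we shorten both parts. First, for more than $276$ lines a common factor can be cancelled from the inequality. One test vector then bounds the maximum valency by $5$, with no optimization. Second, we divide according to the number of edges of the graph instead of its spectrum. Few edges are dealt with by a sum of squares, and many edges by a test vector on at most nine vertices. None of the four tools listed above is needed, and neither are pillars or Smith's classification \cite{Smith}. We reprove Balla's inequality, so the upper bound rests only on elementary linear algebra.

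\section{Outline of the paper}\label{sec:outline}

By a Seidel matrix we mean a symmetric matrix $S$ whose diagonal entries are $0$ and whose other entries are $\pm1$. Choosing a vector of length $\sqrt5$ on each line and forming the Gram matrix gives the following standard translation.

\begin{proposition}\label{prop:eq}
The space $\mathbb{R}^r$ contains $n$ equiangular lines with common angle $\arccos\frac15$ exactly when, for some Seidel matrix $S$ of order $n$, the matrix $S+5\mathbf{I}$ is positive semidefinite of rank at most $r$.
\end{proposition}

We prove the main theorem of \cite{CKLY} in the form below. It is stated there, as Theorem~2.2, with the lower bound $\lfloor\frac{2n}{3}\rfloor+1$.

\begin{theorem}\label{thm:main}
If a Seidel matrix $S$ of order $n\geqslant277$ has no eigenvalue below $-5$, then
\[
\rk(S+5\mathbf{I})\geqslant\frac{2n}{3}+1.
\]
\end{theorem}

By Proposition~\ref{prop:eq}, this gives the upper bound in Conjecture~\ref{conj:LS}. The lower bound comes from two known constructions \cite{LS}: the $276$ lines in $\mathbb{R}^{23}$, and the disjoint triangles recalled in Remark~\ref{rem:triangles}.

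Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:valency} we switch $S$ so that its graph has maximum valency at most $5$. Section~\ref{sec:few} covers the case where this graph has at most $n$ edges. Section~\ref{sec:many} covers the remaining case and completes the proof.

\section{Preliminaries}\label{sec:prelim}

From here on, $S$ is as in Theorem~\ref{thm:main} and $M:=S+5\mathbf{I}$. Thus $M$ is positive semidefinite. We put $r:=\rk(M)$ and fix vectors $\mathbf{v}_1,\ldots,\mathbf{v}_n\in\mathbb{R}^r$ with $\langle\mathbf{v}_i,\mathbf{v}_j\rangle=M_{ij}$.

\subsection{Seidel matrices and graphs}

Let $G$ be the graph on $\{1,\ldots,n\}$ in which $i\sim j$ means $S_{ij}=-1$. Let $A$ be its adjacency matrix and $\varepsilon$ its size, that is, its number of edges. Then $M=\mathbf{J}+4\mathbf{I}-2A$, where $\mathbf{J}$ is the all-ones matrix. For $\mathbf{y}\in\mathbb{R}^n$ define
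\[
\sigma(\mathbf{y}):=\sum_i y_i,\qquad Q(\mathbf{y}):=\sum_i y_i^2-\sum_{\{i,j\}\in E(G)}y_iy_j .
\]
With this notation,
\begin{equation}\label{eq:form}
\mathbf{y}^TM\mathbf{y}=\sigma(\mathbf{y})^2+4Q(\mathbf{y}).
\end{equation}
If $\mathbf{y}$ is non-negative, then omitting edges from the last sum gives an upper bound for $Q(\mathbf{y})$. For this reason the subgraphs used below need not be induced.

Switching means replacing some of the $\mathbf{v}_i$ by their negatives. It changes $G$, but it conjugates $M$ by a diagonal $\pm1$-matrix and so preserves the spectrum and the rank.

\subsection{Some bounds on the largest eigenvalue}

Let $\lambda=\lambda_1\geqslant\cdots\geqslant\lambda_r$ be the non-zero eigenvalues of $M$, and put $m:=n+24>300$. From the entries of $M$ we read off
\begin{equation}\label{eq:traces}
\sum_{i=1}^r\lambda_i=\tr M=5n,\qquad \sum_{i=1}^r\lambda_i^2=\tr M^2=nm .
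\end{equation}
As the $\lambda_i$ are positive, $nm\leqslant5n\lambda$. Also, the absolute values in each row of $M$ add up to $n+4$. Hence
\begin{equation}\label{eq:range}
60<\frac m5\leqslant\lambda\leqslant n+4 .
\end{equation}

Take $\mathbf{u}\in\mathbb{R}^n$ with $M\mathbf{u}=\lambda\mathbf{u}$ and $\sum_iu_i^2=\lambda$. Switching with respect to the negative entries of $\mathbf{u}$, \emph{we assume from now on that $\mathbf{u}$ is non-negative}. The vector $\mathbf{x}:=\frac1\lambda\sum_iu_i\mathbf{v}_i$ satisfies
\begin{equation}\label{eq:x}
\langle\mathbf{x},\mathbf{x}\rangle=1,\qquad \langle\mathbf{x},\mathbf{v}_i\rangle=u_i\quad(1\leqslant i\leqslant n).
\end{equation}
This choice of switching and the bound $\lambda>60$ are taken from Balla \cite{Balla}.

\section{The maximum valency is at most \texorpdfstring{$5$}{5}}\label{sec:valency}

We show in this section that no entry of $\mathbf{u}$ is much smaller than $1$, and that this forbids a vertex with six neighbours. The first lemma is the case $\alpha=\frac15$ of \cite[Theorem~2.1]{Balla}, and its proof is Balla's projection argument written out.

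\begin{lemma}[Balla]\label{lem:Balla}
Every vertex $k$ satisfies $m(\lambda-60)\leqslant(\lambda^2-12m)\,u_k^2$.
\end{lemma}

\begin{proof}
Give the symmetric matrices of order $r$ the inner product $\langle X,Y\rangle:=\tr(XY)$. The matrices $V_i:=\mathbf{v}_i\mathbf{v}_i^T$ satisfy $\langle V_i,V_j\rangle=M_{ij}^2=1+24\delta_{ij}$. Put $X:=\frac12(\mathbf{x}\mathbf{v}_k^T+\mathbf{v}_k\mathbf{x}^T)$ and $f_i:=\langle X,V_i\rangle=M_{ki}u_i$. By \eqref{eq:x} and the choice of $\mathbf{u}$,
\[
\langle X,X\rangle=\frac{5+u_k^2}{2},\qquad s:=\sum_if_i=\lambda u_k,\qquad \sum_if_i^2=\lambda+24u_k^2 .
\]
Let $Y:=\sum_i(f_i-\frac sm)V_i$. For every $j$ we have
\[
\langle Y,V_j\rangle=24\Big(f_j-\frac sm\Big)+s-\frac{ns}{m}=24f_j=\langle24X,V_j\rangle .
\]
So $Y$ is the orthogonal projection of $24X$ onto the span of the $V_j$, and therefore $\langle X,Y\rangle\leqslant24\langle X,X\rangle$. Since $\langle X,Y\rangle=\sum_if_i^2-\frac{s^2}{m}$, this reads
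\[
\lambda+24u_k^2-\frac{\lambda^2u_k^2}{m}\leqslant60+12u_k^2 .
\]
Multiplying by $m$ and rearranging gives the assertion.
\end{proof}

\begin{proposition}\label{prop:valency}
No vertex of $G$ has more than $5$ neighbours.
\end{proposition}

\begin{proof}
As $12m>60^2$, Lemma~\ref{lem:Balla} gives $m(\lambda-60)\leqslant(\lambda^2-60^2)u_k^2$. By \eqref{eq:range} we may cancel $\lambda-60$, and we obtain
\begin{equation}\label{eq:78}
u_k^2\geqslant\frac{m}{\lambda+60}\geqslant\frac{n+24}{n+64}>\frac78\qquad\text{for every }k,
\end{equation}
where the last step uses $n>256$.

Suppose that some vertex has at least six neighbours. Let $\mathbf{y}$ be $2$ on this vertex, $1$ on six of its neighbours, and $0$ elsewhere. Then $\sigma(\mathbf{y})=8$ and $Q(\mathbf{y})\leqslant10-12=-2$. By \eqref{eq:form}, the vector $\mathbf{w}:=\sum_iy_i\mathbf{v}_i$ satisfies $\langle\mathbf{w},\mathbf{w}\rangle\leqslant64-8=56$. But $\mathbf{x}$ is a unit vector and $\mathbf{u}$ is non-negative, so \eqref{eq:x} and \eqref{eq:78} give
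\[
\langle\mathbf{w},\mathbf{w}\rangle\geqslant\langle\mathbf{x},\mathbf{w}\rangle^2=\Big(\sum_iy_iu_i\Big)^2>8^2\cdot\frac78=56,
\]
which is impossible.
\end{proof}

\begin{remark}
Testing a star is a familiar way to bound valencies in this subject; cf.~\cite{Balla,CKLY}. In \cite[Theorem~5.4]{CKLY} the star is tested against a large independent set, and the long part of that paper concerns switching classes without such a set. Here the vector $\mathbf{x}$, which is always available, takes its place.
\end{remark}

\section{The size is at most \texorpdfstring{$n$}{n}}\label{sec:few}

When $G$ has few edges, $\lambda$ is large and the two traces in \eqref{eq:traces} already give the result. This is the classical argument for the relative bound (see \cite{LS}), with the largest eigenvalue set aside.

\begin{proposition}\label{prop:few}
If $\varepsilon\leqslant n$, then $r\geqslant\frac{2n}{3}+1$.
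\end{proposition}

\begin{proof}
For the all-ones vector $\mathbf{j}$, equation \eqref{eq:form} gives $\mathbf{j}^TM\mathbf{j}=n^2+4(n-\varepsilon)\geqslant n^2$. Hence $\lambda\geqslant n$. By \eqref{eq:traces},
\begin{equation}\label{eq:squares}
(n-6)^2\leqslant(\lambda-6)^2\leqslant\sum_{i=1}^r(\lambda_i-6)^2=n(n+24)-60n+36r .
\end{equation}
Comparing the two ends, we find $36r\geqslant24n+36$.
\end{proof}

\begin{remark}\label{rem:triangles}
Consider $t$ disjoint triangles together with $e\in\{0,1\}$ isolated vertices. For this graph $2\mathbf{I}-A$ is positive semidefinite of rank $2t+e$, so $\mathbf{J}+4\mathbf{I}-2A$ is positive semidefinite of rank at most $d:=2t+e+1$. This yields $3t+e=\lfloor\frac{3d-3}{2}\rfloor$ lines in $\mathbb{R}^d$. For $e=0$ the non-zero eigenvalues are $3t$ and $6$, which explains the constant $6$ in \eqref{eq:squares}.
\end{remark}

\section{The size is larger than \texorpdfstring{$n$}{n}}\label{sec:many}

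When $G$ has many edges, the kernel of $M$ turns out to have bounded dimension. We first find a vector with small support on which $Q$ is negative.

\begin{lemma}\label{lem:nine}
If $\varepsilon>n$, then $Q(\mathbf{g})<0$ for some $\mathbf{g}\in\mathbb{R}^n$ with at most $9$ non-zero entries.
\end{lemma}

\begin{proof}
Some component of $G$ has more edges than vertices. Let $C$ be a shortest cycle in this component, and let $\ell$ be its length. As $C$ has no chord, it cannot contain all vertices of the component. So there is an edge $cw$ with $c$ on $C$ and $w$ outside $C$.

If $\ell\leqslant8$, let $\mathbf{g}$ be $2$ on $C$, $1$ on $w$, and $0$ elsewhere. Then $Q(\mathbf{g})\leqslant(4\ell+1)-(4\ell+2)=-1$.

If $\ell\geqslant9$, take eight consecutive vertices of $C$, the fourth of which is $c$. Let $\mathbf{g}$ be $2,4,6,8,6,4,2,1$ on these vertices in order, $4$ on $w$, and $0$ elsewhere. Then
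\[
Q(\mathbf{g})\leqslant(4+16+36+64+36+16+4+1+16)-(8+24+48+48+24+8+2+32)=-1. \qedhere
\]
\end{proof}

These weights are twice the Perron vectors of a cycle and of the extended Dynkin diagram $\tilde{E}_7$ (see \cite{Smith}), with one extra vertex of weight $1$. Short and long cycles are also treated separately in \cite{GL}. The idea of the next lemma comes from \cite[Proposition~3.6 and Lemma~5.2]{CKLY}, and it is used in \cite{GL} as well. The proof given here works directly with the kernel of $M$.

\begin{lemma}\label{lem:kernel}
Suppose that $Q(\mathbf{g})<0$, and let $W$ consist of the vertices in the support of $\mathbf{g}$ and all their neighbours. Then $n-r\leqslant|W|$.
\end{lemma}

\begin{proof}
Otherwise the kernel of $M$, which has dimension $n-r$, contains a vector $\mathbf{z}\neq\mathbf{0}$ that vanishes on $W$. For any $k$ in the support of $\mathbf{g}$,
\[
0=(M\mathbf{z})_k=\sigma(\mathbf{z})+4z_k-2\sum_{i\sim k}z_i=\sigma(\mathbf{z}).
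\]
So $Q(\mathbf{z})=0$, by \eqref{eq:form}. The vector $\mathbf{h}$ with entries $|z_i|$ then satisfies $Q(\mathbf{h})\leqslant Q(\mathbf{z})=0$ and $\sigma(\mathbf{h})>0$. Choose $t\in\mathbb{R}$ such that $\mathbf{y}:=\mathbf{g}-t\mathbf{h}$ has $\sigma(\mathbf{y})=0$. The supports of $\mathbf{g}$ and $\mathbf{h}$ are disjoint and no edge joins them, so
\[
\mathbf{y}^TM\mathbf{y}=4Q(\mathbf{y})=4Q(\mathbf{g})+4t^2Q(\mathbf{h})<0 .
\]
This is impossible, as $M$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varepsilon\leqslant n$, apply Proposition~\ref{prop:few}. If $\varepsilon>n$, take $\mathbf{g}$ from Lemma~\ref{lem:nine}. By Proposition~\ref{prop:valency}, the set $W$ of Lemma~\ref{lem:kernel} has at most $9\cdot6=54$ vertices. Hence $r\geqslant n-54>\frac{2n}{3}+1$, since $n>165$.
\end{proof}

\begin{remark}
The proof also identifies the case of equality. If $r=\frac{2n}{3}+1$, then $\varepsilon\leqslant n$ and \eqref{eq:squares} is tight, so $\lambda=n$ and $\lambda_2=\cdots=\lambda_r=6$. As $\mathbf{j}^TM\mathbf{j}\geqslant n^2$, we get $M\mathbf{j}=n\mathbf{j}$, that is, $A\mathbf{j}=2\mathbf{j}$. On $\mathbf{j}^\perp$ we have $M=4\mathbf{I}-2A$, so the only eigenvalues of $A$ are $2$ and $-1$. Thus $A^2=A+2\mathbf{I}$, and $G$ is a disjoint union of triangles.
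\end{remark}

\end{document}
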